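\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb,bbm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\myS}{\mathrm{S}}

\begin{document}
\title{Universality of isotonic conditional laws: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
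We give a short proof of the theorem of Arnold and Ziegel that the isotonic conditional law (ICL) is simultaneously optimal for all mixtures of elementary threshold scores and of elementary quantile scores. The proof consists of one inequality for level sets, which is read off from the definition of ICL, one passage to the limit, and Tonelli's theorem. It needs no construction of conditional quantiles, and it removes the regularity assumption from the quantile part of the theorem, as Arnold and Ziegel conjectured. The same inequality gives uniqueness of the minimizer under two conditions, neither of which can be dropped. A short proof of the existence of ICL is included.
\end{abstract}

\section{Introduction}

Suppose that a real random variable $Y$ is to be predicted from a covariate $\xi$ in a partially ordered space, and that larger values of $\xi$ must lead to stochastically larger predictions. The events that such a prediction can use are those of the form $\{\xi\in U\}$ for an upper set $U$. They form a $\sigma$-lattice $\A$, which in general is not closed under complements. \citet{AZ} define the \emph{isotonic conditional law} (ICL) of $Y$ given $\A$ as the random distribution whose exceedance probabilities are conditional probabilities given $\A$ in the sense of \citet{Brunk63,Brunk65}. We recall this definition in Section~\ref{sec:ICL}.

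Their main optimality result is a universality theorem \citep[Theorem~4.2]{AZ}.\footnote{Statement numbers and comparisons refer to the arXiv version of July 2023. We have not compared the later journal version.} Among isotonic predictions, ICL minimizes the expected score for every mixture of elementary threshold scores and every mixture of elementary quantile scores. Its exceedance probabilities and its quantiles are also optimal point predictions, for all the corresponding consistent scoring functions. The quantile statements are made under an assumption on the joint law of $Y$ and the quantiles of ICL, which the authors expect to be superfluous. For finite samples, the theorem is due to \citet[Theorem~2.2]{IDR}; see also \citet[Section~2]{MD} for totally ordered covariates.

These proofs all solve the quantile problem separately and then identify its solution with the quantiles of the threshold solution. \citet{IDR} and \citet{MD} solve it by max--min formulae. \citet{AZ} find an optimal event for each threshold, nest these events by Zorn's lemma, and nest them across quantile levels by an induction. They then assemble a random distribution and identify it with ICL through uniqueness for the continuous ranked probability score (CRPS).

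We show in Section~\ref{sec:universality} that there is no second problem to solve. If $F$ is the cumulative distribution function (cdf) of ICL, then
\[
\{F(z)<\alpha\}=\{F^{-1}(\alpha)>z\}
\]
is a level set of a probability and of a quantile at once. The definition of ICL shows in two lines that this event minimizes $\E[(\one_{\{Y\le z\}}-\alpha)\one_A]$ over $A\in\A$. Up to the treatment of ties, this is the criterion that both kinds of elementary scores impose. Integration then gives all the optimality statements, with no assumption on $Y$ or $\A$.

The uniqueness clause of \citet[Theorem~4.2]{AZ} is stated for all mixing measures, and in that generality it is false. We prove it for mixing measures of full support and finite expected score, and Example~\ref{ex:unique} shows that both conditions are needed. Section~\ref{sec:calibration} records what the argument says about calibration.

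The ingredients of the proof are known. Mixture representations are due to \citet{Ehm}, and their use to reduce isotonic regression to a minimization over sets is taken from \citet{JMZ}. The link between threshold and quantile scores underlies the two representations of the CRPS; see \citet[Section~2.1]{IDR}. The extremal property of the level sets of a conditional expectation goes back to \citet{Johansen} and \citet{BJ}, and Lemma~\ref{lem:level} is a version of it with a remainder term. Our contribution is to apply this property directly to the quantiles of ICL.

The universality theorem is proved in full in Section~\ref{sec:proof}. The proofs of existence and of calibration are in the appendix. No result from the papers above is used without proof.

\section{Definition and existence of ICL}\label{sec:ICL}

Let $(\Omega,\F,\prob)$ be a probability space. A \emph{$\sigma$-lattice} is a family $\A\subseteq\F$ that contains $\emptyset$ and $\Omega$ and is stable under countable unions and countable intersections. We work up to null sets, so an event that differs from a member of $\A$ by a null set is counted as a member of $\A$. This changes no conditional probability and only enlarges the classes over which we minimize; see Remark~\ref{rem:null}. A random variable $X$ is \emph{$\A$-measurable} if all the events $\{X>x\}$ lie in $\A$. In that case so do the events $\{X\ge x\}=\bigcap_n\{X>x-1/n\}$.

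\begin{defn}[\citealp{Brunk63}]\label{def:CE}
An integrable $\A$-measurable random variable $X$ is a \emph{conditional expectation} of an integrable $Z$ given $\A$ if
\begin{align}
\E[(X-Z)\one_A]&\ge 0\quad\text{for all }A\in\A,\label{eq:CE1}\\
\E[(X-Z)\one_B]&=0\quad\text{for all }B\in\sigma(X).\label{eq:CE2}
\end{align}
We write $X=\E(Z\mid\A)$, and $X=\prob(C\mid\A)$ if $Z=\one_C$.
\end{defn}

A \emph{random distribution} $G$ is a Markov kernel from $(\Omega,\F)$ to $\R$. We write $G(z)$ for its cdf, $\bar G(z)=1-G(z)$, and $G^{-1}(\alpha)=\inf\{z\mid G(z)\ge\alpha\}$ for $\alpha\in(0,1)$. Right-continuity gives
\begin{equation}\label{eq:inverse}
\{G^{-1}(\alpha)>z\}=\{G(z)<\alpha\}=\{\bar G(z)>1-\alpha\}.
\end{equation}
Let $\GG_\A$ be the class of random distributions $G$ such that $\bar G(z)$ is $\A$-measurable for every $z$. By \eqref{eq:inverse}, the quantiles of any $G\in\GG_\A$ are $\A$-measurable too.

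\begin{thm}[Existence and uniqueness of ICL]\label{thm:existence}
For every random variable $Y$ and every $\sigma$-lattice $\A$, there is an almost surely unique random distribution $F$ such that $\bar F(z)=\prob(Y>z\mid\A)$ for all $z\in\R$.
\end{thm}

This is Theorem~2.1 of \citet{AZ}, and Appendix~\ref{app:existence} contains a short proof. The distribution $F$ is the ICL of $Y$ given $\A$, denoted by $P_{Y\mid\A}$. It belongs to $\GG_\A$.

\section{Universality of ICL}\label{sec:universality}

\subsection{Elementary scores and their mixtures}

For $\eta\in\R$ and $\alpha\in(0,1)$, the elementary scoring functions for the mean and for the $\alpha$-quantile are
\begin{align}
S^E_\eta(x,y)&=(\eta-y)\big(\one_{\{x\ge\eta\}}-\one_{\{y\ge\eta\}}\big),\label{eq:SE}\\
S^Q_{\alpha,\eta}(x,y)&=(\one_{\{y<\eta\}}-\alpha)\big(\one_{\{x\ge\eta\}}-\one_{\{y\ge\eta\}}\big).\label{eq:SQ}
\end{align}
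These are the functions used by \citet{AZ}, written as products. Both are nonnegative. As in that paper, a \emph{consistent scoring function} for the mean, or for the $\alpha$-quantile, is a mixture $\int S^E_\eta\diff\tilde H(\eta)$, or $\int S^Q_{\alpha,\eta}\diff\tilde H(\eta)$, with a $\sigma$-finite Borel measure $\tilde H$ on $\R$.

Distributions are assessed by scoring rules of the two forms
\begin{align}
\myS(G,y)&=\int_{\R\times\R}S^E_\eta\big(G(z),\one_{\{y\le z\}}\big)\diff H(z,\eta),\label{eq:ruleE}\\
\myS(G,y)&=\int_{(0,1)\times\R}S^Q_{\alpha,\eta}\big(G^{-1}(\alpha),y\big)\diff H(\alpha,\eta),\label{eq:ruleQ}
\end{align}
where $H$ is a $\sigma$-finite Borel measure. In either form, twice Lebesgue measure yields the CRPS. Expected scores take values in $[0,\infty]$. We say that $H$ has \emph{full support} if it charges every nonempty open subset of $\R\times(0,1)$ in \eqref{eq:ruleE}, or of $(0,1)\times\R$ in \eqref{eq:ruleQ}.

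\subsection{ICL as a simultaneous minimizer}

\begin{thm}[Universality of ICL]\label{thm:main}
Let $Y$ be a random variable, let $\A$ be a $\sigma$-lattice, and put $F=P_{Y\mid\A}$.
\begin{enumerate}
\item For every scoring rule \eqref{eq:ruleE}, $F$ minimizes $\E\,\myS(G,Y)$ over $G\in\GG_\A$. For every $z\in\R$ and every consistent scoring function $S$ for the mean, $\bar F(z)$ minimizes $\E S(X,\one_{\{Y>z\}})$ over $\A$-measurable $X$.
\item For every scoring rule \eqref{eq:ruleQ}, $F$ minimizes $\E\,\myS(G,Y)$ over $G\in\GG_\A$. For every $\alpha\in(0,1)$ and every consistent scoring function $S$ for the $\alpha$-quantile, $F^{-1}(\alpha)$ minimizes $\E S(X,Y)$ over $\A$-measurable $X$.
\item In both cases, if $H$ has full support and $\E\,\myS(F,Y)<\infty$, then every minimizer $G\in\GG_\A$ equals $F$ almost surely. In particular, $F$ is always the only common minimizer of all rules \eqref{eq:ruleE}, and the only common minimizer of all rules \eqref{eq:ruleQ}.
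\end{enumerate}
\end{thm}

The second part holds without Assumption~6.1 of \citet{AZ}. The conditions in the third part are needed even in the absence of covariates.

\begin{exmp}\label{ex:unique}
Let $\A$ be trivial, so that $F$ is the law of $Y$. If $H$ does not have full support, it vanishes on a rectangle with thresholds in $[u,v]$ and probability levels in $[p,p']$, where $u<v$ and $0<p<p'<1$. Take
\[
F=p\delta_u+(1-p)\delta_v,\qquad G=p'\delta_u+(1-p')\delta_v.
\]
Their elementary scores agree outside the rectangle, so $G$ is a second minimizer. The minimum is finite if $H$ is finite on bounded sets.

If instead $\myS$ is the CRPS and $Y$ has a Cauchy law, the minimum is $\int F(z)\bar F(z)\diff z=\infty$. Then every $G\in\GG_\A$ is a minimizer.
\end{exmp}

\subsection{Level sets and proof of universality}\label{sec:proof}

The following lemma is the only place where Definition~\ref{def:CE} enters the proof.

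\begin{lem}\label{lem:level}
Let $F=P_{Y\mid\A}$ and $z,\alpha\in\R$, and let $B$ be $\{F(z)<\alpha\}$ or $\{F(z)\le\alpha\}$. Then, for all $A\in\A$,
\[
\E\big[(\one_{\{Y\le z\}}-\alpha)(\one_A-\one_B)\big]\;\ge\;\E\big[|F(z)-\alpha|\,\one_{A\triangle B}\big].
\]
\end{lem}

\begin{proof}
Put $R=\bar F(z)-\one_{\{Y>z\}}$. Since $F(z)\le\alpha$ on $B$ and $F(z)\ge\alpha$ off $B$,
\[
(\one_{\{Y\le z\}}-\alpha)(\one_A-\one_B)=R\one_A-R\one_B+|F(z)-\alpha|\,\one_{A\triangle B}.
\]
Now $\E[R\one_A]\ge0$ by \eqref{eq:CE1}, and $\E[R\one_B]=0$ by \eqref{eq:CE2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\in\GG_\A$ and let $X$ be $\A$-measurable. We compare elementary scores, which are bounded here for fixed parameters, and then integrate. Tonelli's theorem applies because the integrands are nonnegative and jointly measurable, by the one-sided continuity of cdfs and quantile functions.

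\emph{Part 1.} Take $A=\{G(z)<\eta\}\in\A$ and $B=\{F(z)<\eta\}$. By \eqref{eq:SE},
\[
S^E_\eta\big(G(z),\one_{\{Y\le z\}}\big)-S^E_\eta\big(F(z),\one_{\{Y\le z\}}\big)=(\one_{\{Y\le z\}}-\eta)(\one_A-\one_B).
\]
By Lemma~\ref{lem:level}, the expectation of this difference is at least that of
\begin{equation}\label{eq:DE}
|F(z)-\eta|\,\one_{\{G(z)<\eta\}\triangle\{F(z)<\eta\}}\ge0.
\end{equation}
Next take $A=\{X\ge\eta\}\in\A$ and $B=\{F(z)\le1-\eta\}$. Then
\[
S^E_\eta\big(X,\one_{\{Y>z\}}\big)-S^E_\eta\big(\bar F(z),\one_{\{Y>z\}}\big)=\big(\one_{\{Y\le z\}}-(1-\eta)\big)(\one_A-\one_B),
\]
which has nonnegative expectation by the lemma. Integrating the first comparison against $H$ and the second against $\tilde H$ proves the two claims.

\emph{Part 2.} Write $q=F^{-1}(\alpha)$. Apply the lemma with $A=\{X\ge\eta\}$ and $B=\{F(z)<\alpha\}=\{q>z\}$, and let $z$ increase strictly to $\eta$. Then $\one_{\{Y\le z\}}\to\one_{\{Y<\eta\}}$, $\one_B\to\one_{\{q\ge\eta\}}$ and $F(z)\to F(\eta-)$ pointwise. By bounded convergence, the expectation of
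\[
(\one_{\{Y<\eta\}}-\alpha)\big(\one_{\{X\ge\eta\}}-\one_{\{q\ge\eta\}}\big)=S^Q_{\alpha,\eta}(X,Y)-S^Q_{\alpha,\eta}(q,Y)
\]
is at least that of
\begin{equation}\label{eq:DQ}
|F(\eta-)-\alpha|\,\one_{\{X\ge\eta\}\triangle\{q\ge\eta\}}\ge0.
\end{equation}
Integrating against $\tilde H$ proves the claim about $F^{-1}(\alpha)$. Taking $X=G^{-1}(\alpha)$ and integrating against $H$ proves the claim about $F$.

\emph{Part 3.} Let $D$ denote \eqref{eq:DE} in the first case, and \eqref{eq:DQ} with $X=G^{-1}(\alpha)$ in the second. The integration above gave
\[
\E\,\myS(G,Y)\ge\E\,\myS(F,Y)+\E\int D\diff H.
\]
If $G$ is a minimizer and the minimum is finite, it follows that $\int D\diff H=0$ almost surely.

Consider an $\omega$ at which $F\ne G$. By right-continuity, there are $u<v$ and $0<a<b<1$ such that, throughout $[u,v]$, one of the two cdfs is below $a$ and the other is above $b$. For levels in $(a,b)$, the quantile of the former is above $v$ and that of the latter is at most $u$. So $D>0$ for all thresholds in $(u,v)$ and levels in $(a,b)$, and full support gives $\int D\diff H>0$. Hence $F=G$ almost surely.

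For the last assertion, choose for $H$ a probability measure of full support concentrated on probability levels in $(0,1)$. Then $\myS\le1$, so the minimum is finite.
\end{proof}

\section{Calibration of ICL}\label{sec:calibration}

Calibration plays no role in the proof above, but it follows from the same lemma. The first statement below is Proposition~5.1 of \citet{AZ}. The second is a counterpart of their Proposition~5.2 that needs no regularity assumption.

\begin{prop}\label{prop:calibration}
Let $F=P_{Y\mid\A}$, $z\in\R$, $\alpha\in(0,1)$ and $q=F^{-1}(\alpha)$. Then, almost surely,
\[
\prob\big(Y\le z\mid F(z)\big)=F(z)\qquad\text{and}\qquad\prob(Y<q\mid q)\le\alpha\le\prob(Y\le q\mid q).
\]
\end{prop}

Thus $q$ is an $\alpha$-quantile of the classical conditional law of $Y$ given $q$. \citet{AZ} expect that it is always the \emph{lower} $\alpha$-quantile. This stronger statement fails.

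\begin{exmp}
Let $\xi$ be uniform on $(0,1)$, and let $\A$ consist of the events $\{\xi>a\}$, $a\in[0,1]$, up to null sets. Let $C\subset(0,1)$ be closed and nowhere dense with positive Lebesgue measure. Put $Y=\xi+\varepsilon\one_C(\xi)$, where $\varepsilon$ is a fair random sign independent of $\xi$, and take $\alpha=1/2$.

Fix $z\in(0,1)$. Then $\prob(Y\le z\mid\xi)-1/2$ vanishes if $\xi\in C$. Otherwise it equals $1/2$ for $\xi\le z$ and $-1/2$ for $\xi>z$. The complement of $C$ has positive measure in every interval, so $\{\xi>z\}$ is the only minimizer of $\E[(\one_{\{Y\le z\}}-1/2)\one_A]$ over $A\in\A$, up to null sets. By Lemma~\ref{lem:level}, $\{q>z\}$ is a minimizer. As $z$ was arbitrary, $q=\xi$ almost surely. But on $\{\xi\in C\}$, the lower median of $Y$ given $\xi$ is $\xi-1$.
\end{exmp}

\appendix

\section{Proof of Theorem~\ref{thm:existence}}\label{app:existence}

The next lemma is due to \citet{Brunk63,Brunk65}. We include a proof so that the paper rests only on standard measure theory and Hilbert space projection.

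\begin{lem}\label{lem:Brunk}
Every bounded random variable $Z$ has a conditional expectation given $\A$. If $X$ and $X'$ are conditional expectations of $Z$ and $Z'$, and $Z\le Z'$, then $X\le X'$ almost surely. In particular, conditional expectations are almost surely unique.
\end{lem}

\begin{proof}
Increasing functions of $\A$-measurable variables are $\A$-measurable. So are sums and almost sure limits, because, with $r$ ranging over $\Q$,
\begin{align*}
\{X+X'>a\}&=\bigcup_r\big(\{X>r\}\cap\{X'>a-r\}\big),\\
\{\liminf_n X_n>a\}&=\bigcup_{r>a}\bigcup_m\bigcap_{n\ge m}\{X_n>r\}.
\end{align*}
The square integrable $\A$-measurable variables therefore form a closed convex cone $K$ in $L_2$. Let $X$ be the projection of $Z$ onto $K$. Then $\E[(X-Z)W]\ge0$ whenever $X+W\in K$. The choice $W=\one_A$ gives \eqref{eq:CE1}. If $\varphi$ is bounded and $1$-Lipschitz, both maps $x\mapsto x\pm\varphi(x)$ are increasing, so the choices $W=\pm\varphi(X)$ give $\E[(X-Z)\varphi(X)]=0$. Such functions $\varphi$ determine finite signed measures on $\R$, and \eqref{eq:CE2} follows.

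For the comparison, let $t\in\Q$, $A=\{X>t\}$, $A'=\{X'>t\}$ and $C=A\setminus A'$. Since $\one_C=\one_A-\one_{A\cap A'}=\one_{A\cup A'}-\one_{A'}$, conditions \eqref{eq:CE1} and \eqref{eq:CE2} give
\[
\E[X\one_C]\le\E[Z\one_C]\le\E[Z'\one_C]\le\E[X'\one_C].
\]
But $X>X'$ on $C$, so $C$ is a null set. The union of these sets over $t\in\Q$ is $\{X>X'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $X_z=\prob(Y>z\mid\A)$. By comparison with constants, we may take $0\le X_z\le1$, and \eqref{eq:CE2} gives $\E X_z=\prob(Y>z)$. Put
\[
U(z)=\sup_{r\in\Q,\ r>z}X_r,
\]
which is decreasing and right-continuous in $z$ for every $\omega$. Lemma~\ref{lem:Brunk} gives $U(z)\le X_z$ almost surely, while $\E U(z)\ge\sup_{r>z}\prob(Y>r)=\E X_z$. Hence $U(z)=X_z$ almost surely for each $z$.

The limits $U(-\infty)$ and $U(\infty)$ lie in $[0,1]$ and have expectations $1$ and $0$. So $1-U$ is a cdf outside a null set. Let $F$ be the corresponding law there, and $\delta_0$ on the null set. By the $\pi$--$\lambda$ theorem, $F$ is a Markov kernel, and it has the required property. Any two such kernels almost surely have the same cdf at all rational points, and so they almost surely coincide.
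\end{proof}

\begin{rem}\label{rem:null}
Suppose that $\A$ arises from a $\sigma$-lattice $\A_0$ by our convention on null sets, and let $X=\prob(C\mid\A)$. For $r\in\Q\cap[0,1]$, choose $A_r\in\A_0$ almost surely equal to $\{X>r\}$. Then $\sup_r r\one_{A_r}$ is $\A_0$-measurable and almost surely equal to $X$. It is therefore a conditional probability of $C$ given $\A_0$ in the strict sense.
\end{rem}

\section{Proof of Proposition~\ref{prop:calibration}}

The first claim is \eqref{eq:CE2}. For the second, let $s<t$ and $C=\{s<q\le t\}$. Apply Lemma~\ref{lem:level} with $B=\{q>z\}$, once with $z=s$ and $A=\{q>t\}$, and once with $z=t$ and $A=\{q>s\}$. This gives
\[
\prob(\{Y\le s\}\cap C)\le\alpha\,\prob(C)\le\prob(\{Y\le t\}\cap C).
\]
If $t-s\le\epsilon$, it follows that
\[
\prob(\{Y\le q-\epsilon\}\cap C)\le\alpha\,\prob(C)\le\prob(\{Y\le q+\epsilon\}\cap C).
\]
By additivity, the last display holds for all $s<t$ and $\epsilon>0$. Letting $\epsilon\downarrow0$, we obtain
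\[
\prob(\{Y<q\}\cap C)\le\alpha\,\prob(C)\le\prob(\{Y\le q\}\cap C).
\]
An inequality between finite measures on $\R$ extends from half-open intervals to Borel sets. So these inequalities hold for all $C\in\sigma(q)$, which is the claim.\qed

\end{document}
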